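\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ol}{\overline}
\newcommand{\om}{\overline{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short proof of approachability\\ in games with partial monitoring}
\author{Claude}
\date{Autonomous unpublished manuscript}

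\begin{document}
\maketitle

\begin{abstract}
Mannor, Perchet, and Stoltz showed that an approachable convex set can be approached under partial monitoring at rate $T^{-1/5}$, with constant complexity per round, if the game is bi-piecewise linear or the set is a polytope. We give a short proof whose only outside ingredient is the minimax theorem. In each direction, the unobserved payoff is bounded by the mean of an observable score, and the scores drive a multiplicative update of weights on the directions. The proof yields the better rate $T^{-1/3}$. Up to a logarithmic factor, and without the complexity guarantee, it yields this rate for all finite games and all approachable closed convex sets.
\end{abstract}

\section{Introduction.}

In the approachability problem of Blackwell~\cite{Bla56}, a decision maker repeatedly plays a vector-valued game against Nature and wants his average payoff to converge to a target set. Under partial monitoring he sees neither his payoffs nor the actions of Nature, only random signals. Perchet~\cite{Per11} characterized the closed convex sets that are then approachable, using strategies without internal regret, which are themselves built from calibrated forecasts.

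The main theorem of Mannor, Perchet, and Stoltz~\cite{MPS11} (see also the journal version~\cite{MPS14}) makes this characterization quantitative. In the games they call bi-piecewise linear, every approachable closed convex set is approached at rate $T^{-1/5}$, up to logarithms, with constant complexity per round. They deduce the same for polytopes in arbitrary games. Kwon and Perchet~\cite{KP17} later obtained the rate $T^{-1/3}$ for polytopes; this exponent cannot be improved in general, even for regret minimization~\cite{CLS06}.

The difficulty is that the set of payoffs compatible with a law of signals is a nonlinear function of this law, so that an unbiased estimate of the law is of no direct use. In~\cite{MPS11} it is overcome in several layers: a theory of approachability with set-valued payoffs, a triangulation that makes the game linear in a lifted space, long blocks of rounds on which the law is estimated accurately, and a version of Blackwell's theorem for weighted averages. The proof in~\cite{KP17} also goes through a piecewise affine decomposition and a lifted auxiliary game. A further construction~\cite{MPSprimal} works with worst-case payoffs and support functions, as we do, but again plays in blocks.

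We use none of these layers. Given weights on finitely many directions, one application of the minimax theorem produces a mixed action together with, for each direction, an upper bound on the payoff that is \emph{linear} in the law of the signals. A single signal estimates these bounds without bias, and the weighted average of the estimates is zero. The rest is the analysis of a multiplicative update.

Several ingredients are borrowed. Running a no-regret algorithm over directions is the method of Abernethy, Bartlett, and Hazan~\cite{ABH11}; see Lee et al.~\cite{LNPR22} for exponential weights over finitely many objectives. Aiming at the response to Nature's saddle-point strategy is due, under full monitoring, to Bernstein and Shimkin~\cite{BS15}. Letting a minimax problem select the estimators is the idea of exploration by optimisation~\cite{LS20}; Lattimore~\cite{Lat22} applied it to Rustichini's regret and asked whether his ideas extend to approachability. Our auxiliary game can be read as a penalized form of the non-revealing game of Aumann and Maschler~\cite{AM95}, and our scores resemble the balanced transfers of Fudenberg, Levine, and Maskin~\cite{FLM94}. The update is the \emph{prod} rule of~\cite{CMS07}, applied on randomly selected rounds as in~\cite{CLS05}. What we add is Lemma~\ref{lm:scores} and the observation that it suffices.

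\paragraph{Outline.} Section~\ref{sec:setting} describes the setting, states the theorem, and compares it with that of~\cite{MPS11}. In Section~\ref{sec:finite} we construct the scores and a strategy that controls the payoff in finitely many directions. In Section~\ref{sec:sets} we choose the directions and remove the dependence on the horizon.

\section{Games with partial monitoring: setting and statement of the result.}
\label{sec:setting}

The decision maker and Nature have finite action sets $\cI$ and $\cJ$, and $\cH$ is a finite set of signals. The payoff function $r:\cI\times\cJ\to\R^d$, extended bilinearly to mixed actions, and the signaling structure $H:\cI\times\cJ\to\Delta(\cH)$ are known. At round $t$ the players simultaneously pick $I_t$ and $J_t$, and the decision maker observes only a signal $S_t$ drawn from $H(I_t,J_t)$. Nature may use everything that happened before round $t$. We write $\dist$ for the Euclidean distance and set
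\[
\ol r_T=\frac1T\sum_{t=1}^T r(I_t,J_t),\qquad R=\max_{i,j}\|r(i,j)\|_1 .
\]
A set $\cC$ is \emph{approachable} if some strategy has the following property: for each $\eps>0$ there is $T_\eps$ such that, whatever Nature does, $\sup_{T\geq T_\eps}\dist(\ol r_T,\cC)\leq\eps$ with probability at least $1-\eps$.

\paragraph{The approachability condition.}
Let $F_j\in\Delta(\cI\times\cH)$ be the law of the pair (action, signal) when the decision maker plays uniformly at random and Nature plays $j$. For $q\in\R^{\cJ}$ let $Fq=\sum_j q_jF_j$, and let $\cF=F(\Delta(\cJ))$. For $p\in\Delta(\cI)$ and $\sigma\in\cF$, the compatible payoffs form the polytope
\[
\om(p,\sigma)=\bigl\{r(p,q):\ q\in\Delta(\cJ),\ Fq=\sigma\bigr\}.
\]
Up to the factor $|\cI|$, the map $F$ is the map $\widetilde H$ of~\cite{MPS11}. Perchet's condition reads
\begin{equation}
\label{eq:APM}\tag{APM}
\forall\,\sigma\in\cF,\quad\exists\,p\in\Delta(\cI),\qquad\om(p,\sigma)\subseteq\cC .
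\end{equation}
We call such a $p$ a \emph{response} to $\sigma$, and any set $\om(p,\sigma)$ contained in $\cC$ a \emph{safe set}. The condition is necessary for a closed convex set to be approachable~\cite{Per11}. As in~\cite{MPS11}, the subject here is its sufficiency.

\paragraph{Two notions used only in the complexity claim.}
Convex combinations of sets are taken in the sense of Minkowski.

\begin{definition}
\label{def:bpl}
The game is \emph{bi-piecewise linear} if there is a finite set $\cB\subseteq\cF$ such that (a)~each $\om(p,\sigma)$ is a convex combination of the sets $\om(p,b)$, $b\in\cB$, and (b)~for each $b\in\cB$, the simplex $\Delta(\cI)$ is a finite union of polytopes on which $\om(\,\cdot\,,b)$ is affine.
\end{definition}

The assumption in~\cite{MPS11} is (b) for one particular set $\cB$ satisfying (a), so it is covered by this definition.

A strategy has \emph{constant complexity} if in each round it performs a bounded number of elementary operations and solves a bounded number of convex programs of bounded size, whose constraints are linear or ask that a linear image of the unknown lie in $\cC$. The projection step of~\cite{MPS11} is a program of this kind.

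\begin{theorem}
\label{th:main}
Let $\cC$ be a closed convex set satisfying~\eqref{eq:APM}. There is a strategy such that, for all $T\geq1$, all $\delta\in(0,1)$, and all strategies of Nature, with probability at least $1-\delta$,
\begin{equation}
\label{eq:main}
\dist(\ol r_T,\cC)\leq 48\,BR\;T^{-1/3}\sqrt{\ln(M_T/\delta)}\,,
\end{equation}
where $M_T=(3T)^d$ and $B$ depends only on $H$.

If the game is bi-piecewise linear, or if $\cC$ is a polyhedron, there is a strategy with constant complexity for which~\eqref{eq:main} holds with $M_T$ equal to a constant depending only on the game and on $\cC$.
\end{theorem}

A union bound over $T$, with $\delta=\eps/(2T^2)$, shows that these strategies approach $\cC$.

\paragraph{Comparison with the original statement.}
The guarantee of~\cite[Sections~6.1.3 and~6.1.4]{MPS11} for bi-piecewise linear games, extended in their Section~7 to polytopes, is
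\[
\dist(\ol r_T,\cC)\leq c\,\Bigl(T^{-1/5}\sqrt{\ln(T/\delta)}+T^{-2/5}\ln(T/\delta)\Bigr)
\]
with constant complexity, where $c$ depends on the game and on $\cC$. Theorem~\ref{th:main} implies it,\footnote{At $T=1$ the displayed bound should be read with $\ln(2T/\delta)$, since it would otherwise vanish as $\delta\to1$.} because $\ln(M_T/\delta)$ is at most a constant times $\ln(T/\delta)$ for $T\geq2$. We obtain the guarantee with a different strategy and do not analyze theirs. For general sets in general games, \cite{MPS11} proves approachability with no rate and with growing complexity. Our complexity also grows in that case, but we know of no earlier proof of the exponent $1/3$ there.

\paragraph{Some basic facts.}
Rescaling $r$ and $\cC$, we assume from now on that $R=1$ (the case $R=0$ is trivial). Let $U=[-1,1]^d$, so that $|\ip{u}{r(p,q)}|\leq1$ for $u\in U$. The support function of a nonempty compact convex set $K$ is $h_K(u)=\max_{z\in K}\ip uz$. The map $K\mapsto h_K$ preserves convex combinations, and
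\begin{equation}
\label{eq:dist}
\dist(x,K)\leq\max_{u\in U}\ \bigl\{\ip ux-h_K(u)\bigr\}.
\end{equation}
Indeed, take $u=0$ if $x\in K$, and otherwise the unit vector pointing to $x$ from its projection on $K$. We use von Neumann's minimax theorem in the following form: a bilinear function on a product of two polytopes has a saddle point.

\section{Controlling the payoff in finitely many directions.}
\label{sec:finite}

\subsection{A preliminary estimate.}

The first lemma is a case of Hoffman's error bound~\cite{Hof52}. We include a proof.

\begin{lemma}
\label{lm:hoffman}
There is $\kappa\geq0$, depending only on $H$, such that for all $u\in U$, $p\in\Delta(\cI)$, $q\in\Delta(\cJ)$, and $\sigma\in\cF$,
\[
\ip{u}{r(p,q)}\leq h_{\om(p,\sigma)}(u)+\kappa\,\|Fq-\sigma\|_1 .
\]
\end{lemma}

\begin{proof}
For $v\in\R^{\cJ}$, the closed cone $O(v)=\{(\lambda_jv_j)_{j\in\cJ}:\lambda_j\geq0\}$ depends only on the signs of $v$, so there are finitely many such cones. By compactness and homogeneity, there is $\kappa$ such that $\|z\|_1\leq\kappa\|Fz\|_1$ on each of them that meets $\ker F$ only at $0$.

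Let $q'$ be a point of $Q=\{q'\in\Delta(\cJ):Fq'=\sigma\}$ closest to $q$ in $\ell^1$--norm, and let $v=q'-q$. Suppose that $O(v)\cap\ker F$ contains some $z\neq0$. Its coordinates sum to $0$, since $F$ preserves the sum of coordinates. For small $\eps>0$, each coordinate of $q'-\eps z$ lies between those of $q$ and $q'$. This point is therefore in $Q$ and strictly closer to $q$, a contradiction. Hence $\|v\|_1\leq\kappa\|Fv\|_1=\kappa\|Fq-\sigma\|_1$. Finally, $\ip{u}{r(p,q)}\leq\ip{u}{r(p,q')}+\|v\|_1$ and $r(p,q')\in\om(p,\sigma)$.
\end{proof}

\subsection{Construction of the strategy.}

Set $B=4+6\kappa$ and fix a finite set $E\subseteq U$ of directions, with $|E|\geq3$. A \emph{score} is a function $g:\cI\times\cH\to[-1,1]$. The decision maker observes its value $g(I_t,S_t)$, whose mean is $\ip{g}{F_j}$ when he plays uniformly and Nature plays $j$.

\begin{lemma}
\label{lm:scores}
Under~\eqref{eq:APM}, for every $\mu\in\Delta(E)$ there exist $p\in\Delta(\cI)$, a safe set $K$, and scores $(g_e)_{e\in E}$ such that $\sum_e\mu_eg_e=0$ and
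\begin{equation}
\label{eq:scores}
\forall\,e\in E,\quad\forall\,j\in\cJ,\qquad\ip{e}{r(p,j)}-h_K(e)\leq B\,\ip{g_e}{F_j}.
\end{equation}
\end{lemma}

\begin{proof}
A bar denotes the $\mu$--average of a family indexed by $E$. Consider the zero-sum game in which the minimizer picks $p\in\Delta(\cI)$ and vectors $w_e\in[-\kappa,\kappa]^{\cI\times\cH}$, the maximizer picks mixed actions $q_e\in\Delta(\cJ)$, and the payoff is
\begin{equation}
\label{eq:game}
\sum_e\mu_e\Bigl(\ip{e}{r(p,q_e)}-\ip{w_e}{Fq_e-F\ol q}\Bigr)
=\sum_e\mu_e\Bigl(\ip{e}{r(p,q_e)}-\ip{w_e-\ol w}{Fq_e}\Bigr).
\end{equation}
This is linear in $(p,w)$ and linear in $(q_e)$. Let $(p,w)$, $(q_e)$ be a saddle point and $V$ the value.

Let $p^\star$ be a response to $F\ol q$ and let $K=\om(p^\star,F\ol q)$, a safe set. The minimizer could deviate to $p^\star$ and $w_e^\star=\kappa\sign(Fq_e-F\ol q)$, the sign being taken coordinatewise. The left-hand side of~\eqref{eq:game} and Lemma~\ref{lm:hoffman} thus give
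\[
V\leq\sum_e\mu_e\Bigl(\ip{e}{r(p^\star,q_e)}-\kappa\|Fq_e-F\ol q\|_1\Bigr)\leq\sum_e\mu_e\,h_K(e).
\]
On the right-hand side of~\eqref{eq:game}, the maximizer optimizes each $q_e$ separately. The numbers
\[
c_e=\max_{j\in\cJ}\Bigl\{\ip{e}{r(p,j)}-\ip{w_e-\ol w}{F_j}\Bigr\}-h_K(e)
\]
therefore satisfy $\ol c=V-\sum_e\mu_eh_K(e)\leq0$. Define
\[
g_e(i,s)=\frac{w_e(i,s)-\ol w(i,s)+c_e-\ol c}{B}\,.
\]
Then $\sum_e\mu_eg_e=0$, and $|g_e|\leq1$ because $|c_e|\leq2+2\kappa$. Since $F_j$ is a probability distribution and $\ol c\leq0$,
\[
B\,\ip{g_e}{F_j}\geq\ip{w_e-\ol w}{F_j}+c_e\geq\ip{e}{r(p,j)}-h_K(e).\qedhere
\]
\end{proof}

The strategy is given in Figure~\ref{fig:strat}. Since the scores lie in $[-1,1]$ and average to zero, $\mu_t$ remains a probability distribution without any normalization.

\begin{figure}[ht]
\rule{\linewidth}{.5pt}
\emph{Parameters}: a finite set $E\subseteq U$ and a number $\gamma\in(0,1/2]$\\
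\emph{Initialization}: $\mu_1$ is uniform on $E$\\
\emph{For all rounds} $t=1,2,\ldots$,
\begin{enumerate}
\item let $p_t$, $K_t$, $(g_{t,e})_{e\in E}$ be given by Lemma~\ref{lm:scores} for $\mu_t$;
\item with probability $\gamma$, \emph{explore}: draw $I_t$ uniformly, observe $S_t$, and set
\[
\mu_{t+1,e}=\mu_{t,e}\bigl(1+\gamma\,g_{t,e}(I_t,S_t)\bigr)\qquad\text{for all }e\in E;
\]
\item otherwise, draw $I_t$ from $p_t$ and set $\mu_{t+1}=\mu_t$.
\end{enumerate}
\rule{\linewidth}{.5pt}
\caption{\label{fig:strat}The strategy for a fixed set of directions.}
\end{figure}

\subsection{A guarantee for a fixed horizon.}

\begin{proposition}
\label{pr:fixed}
Let $1\leq n\leq N$ and $\delta\in(0,1)$. Run the strategy of Figure~\ref{fig:strat} with $\gamma=\min\{1/2,\,(N^{-1}\ln|E|)^{1/3}\}$. Against any strategy of Nature, with probability at least $1-\delta$,
\[
\max_{e\in E}\ \sum_{t=1}^n\Bigl(\ip{e}{r(I_t,J_t)}-h_{K_t}(e)\Bigr)\leq7B\,N^{2/3}\sqrt{\ln(|E|/\delta)}\,.
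\]
\end{proposition}

\begin{proof}
Let $\Lambda=\ln|E|$ and $\ell=\ln(|E|/\delta)$, so that $1\leq\Lambda\leq\ell$. The left-hand side is at most $2N\leq BN/2$, so we may assume that $14\sqrt\ell\leq N^{1/3}$. Then $\gamma=(\Lambda/N)^{1/3}$ and $\ell\leq N^{2/3}\leq\gamma N$.

Fix $e\in E$. Let $X_t=g_{t,e}(I_t,S_t)$ if round $t$ explores and $X_t=0$ otherwise, and set
\[
Z_t=\frac{\ip{e}{r(I_t,J_t)}-h_{K_t}(e)}{B}\in\Bigl[-\frac12,\frac12\Bigr],\qquad
Y_t=\gamma Z_t-X_t+\gamma X_t^2 .
\]

\textbf{Step 1: A weight cannot exceed $1$.}
We have $\prod_{t\leq n}(1+\gamma X_t)=|E|\,\mu_{n+1,e}\leq|E|$. Since $\ln(1+x)\geq x-x^2$ for $x\geq-1/2$, it follows that $\sum_{t\leq n}(X_t-\gamma X_t^2)\leq\Lambda/\gamma$, that is,
\begin{equation}
\label{eq:step1}
\sum_{t=1}^nZ_t\leq\frac{\Lambda}{\gamma^2}+\frac1\gamma\sum_{t=1}^nY_t .
\end{equation}

\textbf{Step 2: The sum of the $Y_t$ is small.}
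Let $\E_t$ denote expectation given the first $t-1$ rounds and $J_t$. Then $\E_tX_t=\gamma\ip{g_{t,e}}{F_{J_t}}$ and $\E_tX_t^2\leq\gamma$. Exploration changes the mean of $Z_t$ by at most $\gamma$, so~\eqref{eq:scores} gives $\E_tZ_t\leq\ip{g_{t,e}}{F_{J_t}}+\gamma$. Moreover, $|Y_t|\leq7/4$ if round $t$ explores and $|Y_t|\leq\gamma/2$ otherwise. Hence
\[
\E_tY_t\leq2\gamma^2\qquad\text{and}\qquad\E_tY_t^2\leq4\gamma .
\]
Let $\lambda=\frac12\sqrt{\ell/(\gamma N)}\leq\frac12$. As $\exp(x)\leq1+x+x^2$ for $x\leq1$, we get $\E_t\exp(\lambda Y_t)\leq\exp(2\lambda\gamma^2+4\lambda^2\gamma)$. By successive conditioning and Markov's inequality, with probability at least $1-\delta/|E|$,
\[
\sum_{t=1}^nY_t\leq2\gamma^2N+4\lambda\gamma N+\frac\ell\lambda=2\gamma^2N+4\sqrt{\gamma N\ell}\,.
\]

\textbf{Conclusion.}
On this event, \eqref{eq:step1} gives
\[
\sum_{t=1}^nZ_t\leq\frac\Lambda{\gamma^2}+2\gamma N+4\sqrt{\frac{N\ell}\gamma}
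=N^{2/3}\Bigl(3\Lambda^{1/3}+4\Lambda^{-1/6}\sqrt\ell\Bigr)\leq7N^{2/3}\sqrt\ell\,.
\]
A union bound over $e\in E$ ends the proof.
\end{proof}

\section{Approachability of convex sets.}
\label{sec:sets}

\subsection{Choice of the directions.}

\begin{lemma}
\label{lm:dir}
For every integer $N\geq1$ there is a finite set $E_N\subseteq U$, with $|E_N|\geq3$, such that for every convex combination $K$ of safe sets and every $x$ with $\|x\|_1\leq1$,
\[
\dist(x,\cC)\leq\max_{e\in E_N}\bigl\{\ip ex-h_K(e)\bigr\}+\frac1N\,.
\]
One can always take $|E_N|=(2N+1)^d$. If the game is bi-piecewise linear or $\cC$ is a polyhedron, one can instead take $E_N$ independent of $N$.
\end{lemma}

\begin{proof}
By convexity, $K$ is contained in $\cC$ and in the unit $\ell^1$--ball. In particular, $\dist(x,\cC)\leq\dist(x,K)$.

\emph{General case.} The function maximized in~\eqref{eq:dist} is $2$--Lipschitz for the $\ell^\infty$--norm, and every point of $U$ is within $1/(2N)$ of the grid $E_N=U\cap(\mathbb Z/N)^d$.

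\emph{Bi-piecewise linear games.} Let $P_1,\ldots,P_L$ be the polytopes $\om(a,b)$, where $b\in\cB$ and $a$ is a vertex of one of the pieces in Definition~\ref{def:bpl}. Then $K$ is a convex combination of the $P_l$. Each $h_{P_l}$ is a maximum of finitely many linear forms, so $U$ can be cut into finitely many polytopes on which all the $h_{P_l}$ are linear. Let $E_N$ consist of $0$ and the vertices of these cells. Since $h_K$ is linear on each cell, the maximum in~\eqref{eq:dist} is attained on $E_N$.

\emph{Polyhedra.} Apply the same construction to the single polytope $P=\cC\cap U$. It gives $\dist(x,\cC)\leq\dist(x,P)\leq\max_{e\in E_N}\{\ip ex-h_P(e)\}$, and $h_P\geq h_K$ because $K\subseteq P$.
\end{proof}

\subsection{Guarantees at all times: proof of Theorem~\ref{th:main}.}

For $k=0,1,\ldots$, regime $k$ consists of the rounds $2^k,\ldots,2^{k+1}-1$. At its beginning, restart the strategy of Figure~\ref{fig:strat} with $N=2^k$, $E=E_N$, and $\gamma$ as in Proposition~\ref{pr:fixed}. The resulting strategy depends neither on $T$ nor on $\delta$.

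\paragraph{The rate.}
Let $\tau=\lfloor\log_2T\rfloor$. Every set of directions used up to round $T$ has at most $M_T$ elements, where $M_T=(3T)^d$ in general and $M_T=|E_1|$ in the two special cases. Let $\ell=\ln(M_T/\delta)\geq1$.

For $k\leq\tau$, let $n_k\leq2^k$ be the number of rounds of regime $k$ played by time $T$, and $x_k$ their average payoff. Apply Proposition~\ref{pr:fixed} to this regime, conditionally on the earlier ones, with confidence parameter $\delta_k=2^{k-\tau-1}\delta$. Note that $\sum_k\delta_k\leq\delta$ and $\ln(M_T/\delta_k)\leq(\tau-k+2)\ell$. Then apply Lemma~\ref{lm:dir} to $x_k$ and to the average of the $n_k$ safe sets $K_t$. With probability at least $1-\delta$, for all $k\leq\tau$,
\[
n_k\dist(x_k,\cC)\leq7B\,2^{2k/3}\sqrt{(\tau-k+2)\ell}+1\leq8B\,2^{2k/3}\sqrt{(\tau-k+2)\ell}\,.
\]
The distance to $\cC$ is a convex function, so
\[
T\dist(\ol r_T,\cC)\leq\sum_{k=0}^\tau n_k\dist(x_k,\cC)\leq8B\,T^{2/3}\sqrt\ell\ \sum_{i\geq0}2^{-2i/3}\sqrt{i+2}\,.
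\]
The last series is at most $\sum_{i\geq0}(2/3)^i(i+6)/4=6$, which proves~\eqref{eq:main}.

\paragraph{The complexity.}
In the two special cases $E$ is fixed, and the strategy stores only $\mu_t$ and the round number. A round requires the three computations in the proof of Lemma~\ref{lm:scores}. The saddle point of~\eqref{eq:game} is given by a linear program of fixed size and its dual. The response $p^\star$ is any mixed action such that $r(p^\star,q)\in\cC$ for every vertex $q$ of $\{q\in\Delta(\cJ):Fq=F\ol q\}$. Such a vertex is determined by its support, so there are at most $2^{|\cJ|}$ of these constraints; they are linear when $\cC$ is a polyhedron. Finally, each $h_K(e)$ is a maximum over the same vertices. The complexity is therefore constant.\qed

\end{document}
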